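# Stable fixed points of the replica symmetric field theory for the spin glass in a magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reconsider the renormalization group for the general replica symmetric theory of the Ising spin glass in a field, with three masses and eight cubic couplings, at replica number $n=0$. Earlier searches found no real fixed point stable in all the couplings. We show that one exists in $d=6-\varepsilon$. It is reached when five couplings decay and three grow while certain products remain finite, and we prove that these products are the expansion parameters at every loop order. The fixed point persists to all orders in $\varepsilon$ and attracts an open set of real bare couplings. It is symmetric under all permutations of the replica pairs, which places it in the universality class of collapsing branched polymers. When only two of the masses are tuned, the upper critical dimension is eight. We solve the leading-order flow in that case and find two more stable fixed points, each with only two relevant directions. All three violate a positivity condition obeyed by any probability distribution of the disorder. They settle the stability question for the field theory, but do not describe the de Almeida-Thouless transition.

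## I. INTRODUCTION

Whether the Edwards-Anderson (EA) spin glass$^{1}$ orders in a magnetic field remains a central question in the theory of disordered systems. Mean-field theory gives a transition along the de Almeida-Thouless (AT) line,$^{2}$ whereas the droplet picture$^{3}$ gives none. In the replica field theory the fluctuations separate into replicon (R), anomalous (A) and longitudinal (L) modes, and the renormalization group (RG) problem is to find a stable fixed point for the modes that become critical.

In zero field such a fixed point exists,$^{4}$ and it is now known to five loops.$^{5}$ In a field, Bray and Roberts$^{6}$ kept the replicon alone and found no real nontrivial fixed point at one loop for $d<6$. Two- and three-loop calculations in that sector suggest one at strong coupling, where the expansion is not controlled.$^{7}$ The runaway flow has also been interpreted as the loss of the transition or as a change in its nature,$^{8}$ and an expansion around the Bethe lattice points to a fixed point at zero temperature.$^{9}$

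The theory with all three modes$^{10}$ was renormalized by Pimentel, Temesvári and De Dominicis$^{11}$ (PTD). With the three modes critical and $n=0$, they found several real fixed points, each with unstable directions in the space of the eight couplings. One of them was studied further in Ref. 12. The corresponding problem on a hierarchical lattice also gave no real stable fixed point outside the mean-field region.$^{13}$ To our knowledge, no fully stable real fixed point of the general theory has been reported below six dimensions.

In this paper we show that such fixed points exist. They cannot be found by solving for finite values of the PTD couplings, because at $n=0$ those couplings are not the expansion parameters. In the proper variables we obtain a fixed point stable in all eight directions for $d=6-\varepsilon$, together with an explicit part of its basin. We then let the mass difference $(m_A-m_L)/n$ be nonzero, as it generically is, and obtain two stable fixed points below eight dimensions. Finally we identify the condition that excludes all three for the EA model.

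Our power counting is a combinatorial version of that used by Cardy for random fields.$^{14}$ The cubic theory of a single set of permutable fields is known from branched polymers.$^{15-17}$ In particular, Janssen and Stenull$^{16}$ introduced rescaling-invariant couplings for it and found the collapse fixed point that appears below. What is new here is that these fixed points occur in the spin glass theory and are stable against the five further couplings it contains. The fixed point called $S_-$ in Sec. V appears to be new altogether. All statements are made within the perturbative RG.

The paper is organized as follows. Sec. II defines the theory and Sec. III derives its expansion parameters. Secs. IV and V treat the flows near six and eight dimensions. Sec. VI discusses positivity and Sec. VII gives our conclusions. The one-loop diagrams are evaluated in the Appendix.

## II. CUBIC FIELD THEORY

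The fluctuation of the overlap is decomposed as $\phi^{\alpha\beta}=R_{\alpha\beta}+\frac12(\phi^A_\alpha+\phi^A_\beta)+\phi^L$ for $\alpha\ne\beta$. Here $R$ is symmetric with zero diagonal, $\sum_\beta R_{\alpha\beta}=0$, and $\sum_\alpha\phi^A_\alpha=0$. With $\rho_\alpha=\frac12\sum_\beta R_{\alpha\beta}^2$, the Lagrangian density of PTD is

$$
\begin{aligned}
\mathcal L={}&\tfrac12\sum_{\alpha<\beta}R_{\alpha\beta}(m_R-\nabla^2)R_{\alpha\beta}
+\tfrac{n-2}{8}\sum_\alpha\phi^A_\alpha(m_A-\nabla^2)\phi^A_\alpha\\
&+\tfrac{n(n-1)}4\,\phi^L(m_L-\nabla^2)\phi^L-V,
\end{aligned}\tag{1}
$$

$$
\begin{aligned}
V={}&\tfrac{g_1}{6}\,\mathrm{Tr}R^3+\tfrac{g_2}{12}\sum R_{\alpha\beta}^3+g_3\sum\phi^A_\alpha\rho_\alpha+g_4\,\phi^L\sum\rho_\alpha
+\tfrac{g_5}{2}\sum R_{\alpha\beta}\phi^A_\alpha\phi^A_\beta\\
&+\tfrac{g_6}{6}\sum(\phi^A_\alpha)^3+\tfrac{g_7}{2}\phi^L\sum(\phi^A_\alpha)^2+\tfrac{g_8}{6}(\phi^L)^3 .
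\end{aligned}\tag{2}
$$

The linear term is removed by the equation of state. Like PTD, we take $n\to0$ before iterating the RG, with

$$
\bar m=\frac{m_A-m_L}{n},\quad \bar g_4=\frac{4(g_4-g_3)}{n},\quad \bar g_7=\frac{2(g_7-g_6)}{n},\quad \bar g_8=\frac{g_8-3ng_7+2ng_6}{n^3}\tag{3}
$$

held finite. The eight real couplings are then $g_1,g_2,g_3,\bar g_4,g_5,g_6,\bar g_7,\bar g_8$.

It is convenient to merge the anomalous and longitudinal fields into $n$ unconstrained fields,

$$
\psi_\alpha=s^{-1/2}(\phi^A_\alpha+\kappa\phi^L),\qquad s=\frac4{n-2},\qquad \kappa^2=\frac{2(n-1)}{n-2},\tag{4}
$$

with $\kappa=1-n/4+\dots$. Writing $\Psi=\sum_\alpha\psi_\alpha$, their quadratic term is $\frac12\sum\psi_\alpha(m_A-\nabla^2)\psi_\alpha-\frac12\bar m\Psi^2$, and

$$
\begin{aligned}
V={}&\tfrac{g_1}{6}\,\mathrm{Tr}R^3+\tfrac{g_2}{12}\sum R_{\alpha\beta}^3+\tfrac{sg_5}{2}\sum R_{\alpha\beta}\psi_\alpha\psi_\beta
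+\tfrac{v_1}2\sum\psi_\alpha\rho_\alpha+\tfrac{v_2}2\Psi\sum\rho_\alpha\\
&+\tfrac16\Big[u_1\sum\psi_\alpha^3+3u_2\Psi\sum\psi_\alpha^2+u_3\Psi^3\Big].
\end{aligned}\tag{5}
$$

Comparison with Eq. (2) gives, at $n=0$ where $s=-2$,

$$
\begin{gathered}
v_1=2s^{1/2}g_3,\qquad v_2=\tfrac12s^{1/2}(\bar g_4+g_3),\qquad u_1=s^{3/2}g_6,\\
u_2=s^{3/2}\big(\tfrac12\bar g_7+\tfrac14g_6\big),\qquad u_3=s^{3/2}\big(\bar g_8+\tfrac34\bar g_7+\tfrac3{16}g_6\big).
\end{gathered}\tag{6}
$$

The imaginary factor $s^{1/2}$ is only a normalization and drops out of all results. The massless propagators are $\delta_{\alpha\beta}/p^2$ for $\psi$ and $P^R/p^2$ for $R$. The replicon projector is$^{6,11}$

$$
P^R_{\alpha\beta,\gamma\delta}=\delta_{\alpha\gamma}\delta_{\beta\delta}+\delta_{\alpha\delta}\delta_{\beta\gamma}
-\frac{\delta_{\alpha\gamma}+\delta_{\alpha\delta}+\delta_{\beta\gamma}+\delta_{\beta\delta}}{n-2}+\frac2{(n-1)(n-2)} ,\tag{7}
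$$

so no Feynman rule has a pole at $n=0$.

## III. EFFECTIVE COUPLINGS AND PAIR SYMMETRY

We assign to each parameter a weight,

$$
u_1,v_1:\ +1;\qquad g_1,g_2,g_5,m_R,m_A:\ 0;\qquad u_2,v_2:\ -1;\qquad \bar m:\ -2;\qquad u_3:\ -3,\tag{8}
$$

and to each diagram the sum of the weights of its vertices, masses being treated as insertions. The following property holds at every loop order.

*At $n=0$, a diagram that renormalizes a parameter has a weight at least equal to that of the parameter, and the difference is even.*

To prove it, note that each vertex is a product of independent replica sums. We call a factor $\Psi$ a leaf. The weight of a diagram is then the number of its $u_1$ and $v_1$ vertices minus the number of its leaves. If every vertex is split into its independent sums, the replica factor of the diagram factorizes over the connected components of the resulting graph. We examine these components.

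(i) A component without external legs vanishes at $n=0$. Indeed, it is a sum of products of Kronecker symbols with coefficients regular at $n=0$, and each product leaves at least one free sum over replicas.

(ii) A leaf sets $\psi_\alpha=1$ on the line attached to it. It passes unchanged through a factor $\sum\psi_\alpha^2$. It gives zero if it meets another leaf, by (i), or a $g_5$ vertex, by $\sum_\beta R_{\alpha\beta}=0$. If it meets a $u_1$ or $v_1$ vertex, it reduces that vertex to $\sum\psi_\alpha^2$ or $\sum\rho_\alpha$, which leaves the weight unchanged. We repeat this until no leaf remains, or until the component is a single external leg ending on a leaf. Hence a component consisting of one external $\psi$ leg has weight at least $-1$, and every other component has weight at least $0$.

(iii) Counting the ends of $\psi$ lines shows that the weight of a component has the parity of its number of external $\psi$ legs. Components with external legs $RR\psi$ or $\psi\psi\psi$ therefore have weight at least $+1$.

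(iv) Components with external legs $R$ or $R\psi$ vanish by the replicon constraint. A component with a single $\psi$ leg is proportional to $\Psi$, so a diagram with $j$ such components contributes only to terms with at least $j$ leaves.

These four facts give the bound for each two- and three-point function. Counterterms carry the same replica factors as their diagrams. The field renormalization has a diagonal part of weight at least $0$, and a part $\psi_\alpha\to\psi_\alpha+\text{const}\times\Psi$ of weight at least $-2$. The latter converts $u_1\to u_2\to u_3$, $v_1\to v_2$ and $m_A\to\bar m$, lowering the weight by exactly two. It thus respects the bound, which completes the proof.

We now define the real combinations of weight zero

$$
\begin{gathered}
x=u_1u_2=-4g_6\bar g_7-2g_6^2,\qquad y=u_1^3u_3=64g_6^3\bar g_8+48g_6^3\bar g_7+12g_6^4,\\
r=v_1/u_1=-g_3/g_6,\qquad w=u_1v_2=2g_6(\bar g_4+g_3),\qquad \mu=u_1^2\bar m=-8g_6^2\bar m .
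\end{gathered}\tag{9}
$$

For $g_6\neq0$, the set $(x,y,r,w,g_1,g_2,g_5,g_6)$ is in one-to-one correspondence with the eight couplings of PTD. A monomial of weight $k$ equals $u_1^k$ times a monomial in the variables of weight zero. The property above therefore shows that no negative power of $g_6$ occurs in the RG equations for the new variables. *At every loop order these equations are polynomial.*

In particular, perturbation theory remains valid as $g_6\to0$ with $x,y,w$ small and $r$ finite, even though $\bar g_4,\bar g_7,\bar g_8$ then diverge. The symmetries $R\to-R$ and $\psi\to-\psi$ show, moreover, that the equations for $x,y,r,w$ are even in $(g_1,g_2,g_5)$ and in $g_6$.

The theory contains a family with a larger symmetry. Let $i$ run over the $N=n(n-1)/2$ replica pairs, put $\Phi=\sum_i\phi_i$, and take $m_R=m_A$ and

$$
V=\tfrac16\Big[U_1\sum_i\phi_i^3+3U_2\Phi\sum_i\phi_i^2+U_3\Phi^3\Big].\tag{10}
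$$

This is the general cubic interaction invariant under all $N!$ permutations of the pairs, so the family is closed under renormalization. We call it pair symmetric. Inserting the decomposition of $\phi^{\alpha\beta}$ gives, at $n=0$,

$$
\begin{gathered}
g_1=0,\qquad g_2=2g_3=4g_5=-2g_6=U_1,\qquad \bar g_4=-U_2,\\
\bar g_7=\tfrac14U_1+\tfrac12U_2,\qquad \bar g_8=-\tfrac18(3U_2+U_3),
\end{gathered}\tag{11}
$$

and hence $r=1$, $x=U_1U_2$, $w=x-\frac12U_1^2$ and $y=U_1^3U_3-\frac34U_1^4$.

## IV. RENORMALIZATION GROUP NEAR SIX DIMENSIONS

We first take all three masses critical, with $\varepsilon=6-d>0$. The RG time $l$ increases towards long distances, and the usual angular factor is absorbed in the couplings. The one-loop equations, derived in the Appendix, are

$$
\begin{aligned}
\frac{dx}{dl}&=\varepsilon x+\tfrac{21}2x^2+\tfrac56y,\\
\frac{dy}{dl}&=2\varepsilon y+25xy+11x^3,\\
\frac{dr}{dl}&=r\big(\tfrac43rw+2w+2rx-\tfrac{16}3x\big),\\
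\frac{dw}{dl}&=w\big(\varepsilon+\tfrac{14}3x+\tfrac43rw+w+4rx\big)+r^2y-r\big(\tfrac12x^2+\tfrac16y\big),
\end{aligned}\tag{12}
$$

up to terms at least quadratic in $g_1,g_2,g_5,g_6$, and

$$
\begin{aligned}
\frac{dg_{1,2}}{dl}&=\big(\tfrac\varepsilon2+5rw\big)g_{1,2},\qquad\quad \frac{dg_6}{dl}=\big(\tfrac\varepsilon2+5x\big)g_6,\\
\frac{dg_5}{dl}&=\big(\tfrac\varepsilon2+\tfrac43x+2rx+2w-\tfrac13rw\big)g_5,
\end{aligned}\tag{13}
$$

up to terms at least cubic in them. The omitted terms affect neither the position nor the linear stability of a fixed point with $g_1=g_2=g_5=g_6=0$.

As an independent check, Eqs. (12) and (13) also follow by substituting Eq. (9) into Eqs. (78)-(88) of PTD. The term printed as $4g_3\bar g_4$ in their Eq. (81) must be read as $4g_3\bar g_4^2$, as homogeneity requires.

The first two of Eqs. (12) have nonzero solutions with $y=-\frac65x(\varepsilon+\frac{21}2x)$ and $380x^2+69\varepsilon x+3\varepsilon^2=0$. The last two then vanish for $r=1$, $w=x$. Choosing the lower root, we obtain the fixed point

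$$
(C)\qquad
\begin{gathered}
g_1^*=g_2^*=g_5^*=g_6^*=0,\qquad r^*=1,\\
w^*=x^*=-\frac{69+\sqrt{201}}{760}\,\varepsilon,\qquad y^*=\frac{6-\sqrt{201}}5\,x^{*2}.
\end{gathered}\tag{14}
$$

Since $\sqrt{201}>14$, we have $x^*<-0.109\,\varepsilon$. The stability matrix is block triangular, with three blocks.

(i) The couplings $g_1,g_2,g_5,g_6$ all have the eigenvalue $\frac12\varepsilon+5x^*$. It is negative because $x^*<-\varepsilon/10$.

(ii) The $(x,y)$ block has trace $3\varepsilon+46x^*$, and $(x^*,2y^*)$ is an eigenvector with eigenvalue $-\varepsilon$. The other eigenvalue is therefore $4\varepsilon+46x^*$, which is negative.

(iii) The $(r,w)$ block is

$$
\begin{pmatrix}\frac{10}3x^*&\frac{10}3\\[2pt] \frac{29}6x^{*2}+\frac{11}6y^*&\varepsilon+\frac{40}3x^*\end{pmatrix}.\tag{15}
$$

Its trace $\varepsilon+\frac{50}3x^*$ is negative. Its determinant $\frac43x^*(8\varepsilon+79x^*)$ is positive because $x^*<-8\varepsilon/79$.

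Hence *the fixed point $C$ is real and stable in all eight directions of coupling space*. The eigenvalues are listed in Table I. On a generic trajectory approaching $C$, the couplings $g_1,g_2,g_3,g_5,g_6$ decay as $e^{-0.047\varepsilon l}$. The couplings $\bar g_4,\bar g_7$ grow as $e^{0.047\varepsilon l}$, and $\bar g_8$ as $e^{0.142\varepsilon l}$. In the original variables this looks like a runaway.

The result extends to all orders. In minimal subtraction the $L$-loop term is homogeneous of degree $2L+1$ in the cubic couplings. We rescale $x,w$ by $\varepsilon$, $y$ by $\varepsilon^2$, and $g_1,g_2,g_5,g_6$ by $\varepsilon^{1/2}$. The flow then takes the form $\varepsilon(F_1+\varepsilon F_2+\dots)$, where each $F_L$ is a polynomial by Sec. III. Since $C$ is a nondegenerate zero of $F_1$, it has a unique continuation as a real power series in $\varepsilon$, and every eigenvalue has a negative leading term.

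The same argument applies within the invariant plane $U_1=0$ of the pair symmetric family, parametrized by $x$ and $y$. By uniqueness, $C$ lies in that plane to all orders. The pair symmetry thus emerges at long distances, and $\eta_R=\eta_A$ to all orders.

At $N=0$, Eq. (10) is the asymmetric one-state Potts model used for branched polymers.$^{15}$ The first two of Eqs. (12) coincide with the equations of Janssen and Stenull$^{16}$ on their supersymmetric plane, their couplings $(v,w)$ being our $(-x,-y)$. The point $C$ is their collapse fixed point.

We next show that $C$ can be reached from simple bare couplings. On the pair symmetric family let $X=-U_1U_2$, $\sigma=-U_1/U_2$, $\zeta=U_1U_3/U_2^2$ and $d\tau=X\,dl$. The complete one-loop equations (A3) become

$$
\begin{aligned}
\frac{d\sigma}{d\tau}&=\tfrac16\sigma(\sigma+3+5\zeta),\\
\frac{d\zeta}{d\tau}&=\tfrac53\zeta^2-4\zeta-11+\sigma\big(2-\tfrac23\zeta\big),\\
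\frac{dX}{d\tau}&=\varepsilon-X\big(\tfrac{21}2+\tfrac56\zeta-\tfrac43\sigma\big).
\end{aligned}\tag{16}
$$

Consider the region

$$
X>0,\qquad 0<\sigma<2,\qquad \zeta<-1 .\tag{17}
$$

On the boundary $\zeta=-1$ we have $d\zeta/d\tau=\frac83(\sigma-2)<0$. In the interior, $d\ln\sigma/d\tau<\frac16(\sigma-2)<0$. The flow therefore stays in the region, and $\sigma\to0$ exponentially.

The quadratic $\frac53\zeta^2-4\zeta-11$ has a single negative zero, $\zeta^*=(6-\sqrt{201})/5$, which is attractive. Since $d\zeta/d\tau>0$ for $\zeta\le\zeta^*$, the variable $\zeta$ stays bounded and tends to $\zeta^*$. The equation for $X$ is linear, keeps $X$ positive, and gives $X\to-x^*$.

Thus the whole region (17) flows to $C$. An example is $(U_1,U_2,U_3)=U(1,-1,-2)$ with any real $U\ne0$. The basin of a stable fixed point is open, so it contains an eight-dimensional neighborhood of this region, including arbitrarily weak couplings.

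The corner $\sigma=2$, $\zeta=-1$, $X=\varepsilon/7$ is the unstable percolation fixed point, with $U_1^2=2\varepsilon/7$. By Eq. (11) it is a further real fixed point at finite couplings, not listed by PTD.

It remains to find the exponents at $C$. The anomalous dimension is $\eta_R=\eta_A=\frac23x^*$. From Eq. (A6), the masses obey

$$
\begin{aligned}
\frac{dm_A}{dl}&=\big(2+\tfrac{10}3x^*\big)m_A-\mu,\\
\frac{d\mu}{dl}&=\big(2+\varepsilon+\tfrac{40}3x^*\big)\mu-\tfrac53(3x^{*2}+y^*)\,m_A,\\
\frac{d(m_R-m_A)}{dl}&=\big(2+\tfrac43x^*\big)(m_R-m_A).
\end{aligned}\tag{18}
$$

Using $\frac53(3x^{*2}+y^*)=-2x^*(\varepsilon+8x^*)$, the eigenvalues are

$$
\lambda_R=2+\tfrac43x^*,\qquad \lambda_1=2+\varepsilon+\tfrac{34}3x^*,\qquad \lambda_2=2+\tfrac{16}3x^* .\tag{19}
$$

The value $\lambda_1=2-0.240\,\varepsilon$ agrees with the ratio $\phi/\nu$ of the polymer exponents in Ref. 16. Like the fixed points considered by PTD, $C$ has three relevant masses.

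## V. RENORMALIZATION GROUP NEAR EIGHT DIMENSIONS

The condition $m_R=m_A=m_L=0$ does not require $\bar m=0$. Terms proportional to $\bar m$ are absent from the coupling equations of PTD, and their omission from the anomalous dimensions was noted in Ref. 18. They are negligible only if $\bar m$ is tuned as well. We now tune the two masses $m_R$ and $m_A$ alone.

At $n=0$ the square of the matrix with all entries equal to one vanishes. The critical $\psi$ propagator is therefore exactly

$$
\langle\psi_\alpha\psi_\beta\rangle=\frac{\delta_{\alpha\beta}}{p^2}+\frac{\bar m}{p^4}.\tag{20}
$$

By Sec. III, $\bar m$ enters the flow only through $\mu$, which has dimension $\bar\varepsilon=8-d$. Near $d=8$ the ratio $r$ is marginal. The other variables are irrelevant: $g_1,g_2,g_5,g_6$ have dimension $-1$, $x$ and $w$ have dimension $-2$, and $y$ has dimension $-4$.

The relevant one-loop diagrams have the second term of Eq. (20) on one $\psi$ line. In the triangle for $u_1$ there are three such lines, giving a relative correction $3\mu\,dl$. The triangles for $v_1$ are $v_1^3$, with one $\psi$ line, and $v_1^2u_1$, with two, giving $(r^2+2r)\mu\,dl$.

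In the bubbles, the angular average of $(\mathbf k+\mathbf p)^{-2}$ is $k^{-2}[1+(4/d-1)p^2/k^2+\dots]$. This gives

$$
\eta_A=\tfrac12\mu,\qquad \eta_R=\tfrac12r^2\mu .\tag{21}
$$

The bubble with $\bar m$ on both lines adds $\frac12\mu\bar m$ to $d\bar m/dl$. It cancels $-\eta_A\bar m$, leaving $d\bar m/dl=2\bar m$. Collecting these terms, we find

$$
\frac{d\mu}{dl}=\mu\big(\bar\varepsilon+\tfrac92\mu\big),\qquad
\frac{dr}{dl}=\tfrac12\mu\,r(r-1)(r+5).\tag{22}
$$

For small $\bar\varepsilon>0$ the flow is as follows.

(i) Every fixed point with $\mu=0$ is unstable.

(ii) For $\bar m<0$, that is $\mu>0$, the flow runs away.

(iii) For $\bar m>0$, $\mu$ tends to $\mu^*=-2\bar\varepsilon/9$. The fixed point $r=0$ is unstable. Every $r>0$ flows to $r^*=1$, which we call $S_+$, and every $r<0$ flows to $r^*=-5$, which we call $S_-$.

The points $S_\pm$ are real and stable in all nine variables, namely the eight couplings and $\bar m$. Differentiating the bubbles with respect to the masses gives their only two relevant eigenvalues,

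$$
\lambda_A=2-\eta_A+3\mu^*,\qquad \lambda_R=2-\eta_R+r^{*2}\mu^* .\tag{23}
$$

The results are collected in Table I.

The equation for $\mu$ is that of swollen branched polymers,$^{15}$ whose exponents are those of the Yang-Lee edge in $d-2$ dimensions.$^{17}$ The point $S_+$ is the pair symmetric realization of this class. At $S_-$ the pair symmetry is absent, and $\eta_R=25\,\eta_A$ to first order.

The bare parameters of PTD in a small field, their Eqs. (49) and (50), are $\bar m\simeq Q>0$ and $r\simeq\frac12$, where $Q$ is the mean-field overlap. If the two masses are placed on the critical surface and the other parameters keep these values, the weak-coupling flow ends at $S_+$.

## VI. POSITIVITY

Being real and attracting real couplings does not ensure that a fixed point describes a spin model. Let $G_3(p)$ be the correlation function of $\phi^{\alpha\beta}$ and $\phi^{\gamma\delta}$ for four distinct replicas. At small $p$ it equals, up to a positive factor, the Fourier transform of the covariance of $\langle S_i\rangle^2$ and $\langle S_j\rangle^2$ over the disorder. That transform is a variance. Hence $G_3(p)\ge0$ for any translation invariant probability distribution of bonds and fields.

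For distinct indices, the R, A and L projectors have the entries$^{11}$

$$
\frac{2}{(n-1)(n-2)},\qquad -\frac{4}{n(n-2)},\qquad \frac{2}{n(n-1)} .
$$

In terms of the propagators of the three modes we therefore have, at $n=0$,

$$
G_3=G_R-G_A-2\bar G,\qquad \bar G=\lim_{n\to0}\frac{G_L-G_A}{n}.\tag{24}
$$

On the critical surface of Sec. V, $\bar G\simeq\bar m/p^4$ dominates, up to anomalous powers of order $\bar\varepsilon$. Positivity then requires $\bar m\le0$. This excludes $S_\pm$, and the allowed sign $\bar m<0$ is the one for which the flow runs away.

At $C$, the ratio $G_R/G_A$ tends to a constant. To leading order in $\varepsilon$,

$$
\frac{\bar G}{G_A}\simeq\int^{\ln(1/p)}\bar\eta\,dl,\qquad
\bar\eta=\lim_{n\to0}\frac{\eta_A-\eta_L}{n}\simeq\frac{3x^2+y}{24g_6^2},\tag{25}
$$

where the last expression follows from Eq. (A2). Now $3x^{*2}+y^*=(3+\zeta^*)x^{*2}>0$, and $g_6\to0$. Hence $\bar G/G_A\to+\infty$, and $G_3$ is again negative at small $p$.

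## VII. CONCLUSIONS

The general replica symmetric theory at $n=0$ does have real, fully stable fixed points. In $d=6-\varepsilon$, the point $C$ is stable in all eight couplings, continues to all orders in $\varepsilon$, and attracts an open set of real bare couplings. In $d=8-\bar\varepsilon$, the points $S_\pm$ require only two masses to be tuned, and govern the generic weak-coupling flow with $\bar m>0$. The degeneracy $m_A=m_L$ is therefore compatible with stable critical behavior outside the zero-field subspace. The negative outcome of the earlier search came from restricting it to finite couplings and finite $\bar m$.

These fixed points are multicritical, and they fail the condition $G_3\ge0$, so they do not describe the EA model. On the surface $m_R=m_A=m_L=0$ with $\bar m\neq0$, the leading-order flow near eight dimensions is complete: it has a stable fixed point exactly when positivity is violated.

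We have not classified the fixed points at finite couplings, and we do not claim that $C$ is the only stable one near six dimensions. The AT line itself, where only the replicon is critical, remains an open problem.

## APPENDIX

For a general cubic interaction of unit-normalized fields $\varphi_i$, with Hessian $V''$, the one-loop RG equations are$^{19}$

$$
\frac{dV}{dl}=\frac\varepsilon2V+\frac16\mathrm{Tr}(V'')^3-\frac12\sum_{ij}\varphi_i\eta_{ij}\frac{\partial V}{\partial\varphi_j},\qquad
\sum_{ij}\varphi_i\eta_{ij}\varphi_j=\frac16\mathrm{Tr}(V'')^2 .\tag{A1}
$$

Consider first the last bracket of Eq. (5) alone. Its Hessian is

$$
V''_{\alpha\beta}=(u_1\psi_\alpha+u_2\Psi)\delta_{\alpha\beta}+u_2(\psi_\alpha+\psi_\beta)+u_3\Psi .
$$

Using $\sum_\alpha1=0$, we obtain

$$
\begin{aligned}
\mathrm{Tr}(V'')^2={}&(u_1^2+4u_1u_2)\sum\psi_\alpha^2+(6u_2^2+2u_1u_2+2u_1u_3)\Psi^2,\\
\mathrm{Tr}(V'')^3={}&(u_1^3+6u_1^2u_2)\sum\psi_\alpha^3+3(u_1^2u_2+7u_1u_2^2+u_1^2u_3)\Psi\sum\psi_\alpha^2\\
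&+(3u_1u_2^2+14u_2^3+12u_1u_2u_3)\Psi^3 .
\end{aligned}\tag{A2}
$$

Equation (A1) then gives

$$
\begin{aligned}
du_1/dl&=\tfrac\varepsilon2u_1+5u_1^2u_2+\tfrac34u_1^3,\\
du_2/dl&=\tfrac\varepsilon2u_2+\tfrac{11}2u_1u_2^2+\tfrac56u_1^2u_3+\tfrac7{12}u_1^2u_2,\\
du_3/dl&=\tfrac\varepsilon2u_3+11u_2^3+10u_1u_2u_3+2u_1u_2^2-\tfrac14u_1^2u_3 .
\end{aligned}\tag{A3}
$$

With $U_i$ in place of $u_i$, these are the complete one-loop equations of the pair symmetric family, since $N=0$.

In the full theory we need the diagrams of minimal weight with at most one vertex of type $g_1$, $g_2$ or $g_5$. By Euler's formula, a component with $E$ external legs, $\ell$ loops and $t$ such vertices has weight $E-2+2\ell-t$. The required diagrams are thus those whose components are all trees.

A closed replicon loop lies within one component, so it does not contribute. The minimal-weight terms of Eq. (A3) therefore hold in the full theory. They give the equations for $x$, $y$ and $g_6$.

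In a connected tree contribution, the loop is opened by a leaf that leaves one vertex and is absorbed by a neighboring one. Let $(h,k)=(v_1,v_2)$ for a replicon leg and $(h,k)=(u_1,u_2)$ for a $\psi$ leg. Emitting a leaf gives a factor $k$ and absorbing it gives a factor $h$. The bubble has two vertices and two lines, so it equals $4hk$, and

$$
\eta_R=\tfrac23v_1v_2=\tfrac23rw,\qquad\eta_A=\tfrac23u_1u_2=\tfrac23x .
$$

In the triangle the leaf can pass between any ordered pair of legs. Each coupling $g\in\{g_1,g_2,g_5,v_1,u_1\}$, with legs labelled $1,2,3$, thus obeys

$$
\frac{dg}{dl}=g\Big[\frac\varepsilon2+\sum_{i\ne j}h_ik_j-\frac13\sum_ih_ik_i\Big].\tag{A4}
$$

This gives Eq. (13) and the equation for $r$.

For $v_2$, the triangle with two internal replicon lines contributes $2v_1v_2^2$. In the triangle with two internal $\psi$ lines, the two vertices carrying the external replicon legs may:

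(i) both emit a leaf, giving $v_2^2u_1$;

(ii) both absorb one, giving $v_1^2u_3$;

(iii) emit one and absorb one, giving $4v_1v_2u_2$. Here one factor 2 comes from the choice of the emitting vertex, and the other from the two nonvanishing orientations of the $u_2$ vertex.

Adding the field renormalization from Eq. (A2), we have

$$
\begin{aligned}
\frac{dv_2}{dl}={}&\big(\tfrac\varepsilon2-\eta_R-\tfrac12\eta_A\big)v_2-\tfrac1{12}(6u_2^2+2u_1u_3)v_1\\
&+2v_1v_2^2+u_1v_2^2+4v_1v_2u_2+v_1^2u_3 ,
\end{aligned}\tag{A5}
$$

which gives the equation for $w$.

Finally, a mass matrix $M$ flows as $dM/dl=2M-\frac12(\eta M+M\eta)+\delta M$, where $\varphi\cdot\delta M\varphi=\mathrm{Tr}(V''V''M)$. In the $\psi$ sector $M_{\alpha\beta}=m_A\delta_{\alpha\beta}-\bar m$ and $\sum_\beta V''_{\alpha\beta}=u_1\psi_\alpha+2u_2\Psi$. In the replicon bubble the insertion may sit on either line. At minimal weight this yields

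$$
\begin{aligned}
dm_A/dl&=(2-\eta_A+4x)m_A-u_1^2\bar m,\\
d\bar m/dl&=(2-\eta_A+4x)\bar m-\tfrac56(6u_2^2+2u_1u_3)m_A,\\
dm_R/dl&=(2-\eta_R+2rw)m_R+2rw\,m_A-v_1^2\bar m ,
\end{aligned}\tag{A6}
$$

from which Eq. (18) follows.

## References

$^{1}$ S.F. Edwards and P.W. Anderson, J. Phys. F **5**, 965 (1975).

$^{2}$ J.R.L. de Almeida and D.J. Thouless, J. Phys. A **11**, 983 (1978).

$^{3}$ D.S. Fisher and D.A. Huse, Phys. Rev. Lett. **56**, 1601 (1986).

$^{4}$ A.B. Harris, T.C. Lubensky, and J.-H. Chen, Phys. Rev. Lett. **36**, 415 (1976).

$^{5}$ L.Ts. Adzhemyan, D.A. Davletbaeva, M.V. Kompaniets, and K.J. Wiese, arXiv:2612.42102.

$^{6}$ A.J. Bray and S.A. Roberts, J. Phys. C **13**, 5405 (1980).

$^{7}$ P. Charbonneau and S. Yaida, Phys. Rev. Lett. **118**, 215701 (2017); P. Charbonneau, Y. Hu, A. Raju, J.P. Sethna, and S. Yaida, Phys. Rev. E **99**, 022132 (2019).

$^{8}$ M.A. Moore and A.J. Bray, Phys. Rev. B **83**, 224408 (2011); J. Höller and N. Read, Phys. Rev. E **101**, 042114 (2020).

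$^{9}$ M.C. Angelini, C. Lucibello, G. Parisi, G. Perrupato, F. Ricci-Tersenghi, and T. Rizzo, Phys. Rev. Lett. **128**, 075702 (2022); M.C. Angelini, S. Palazzi, G. Parisi, and T. Rizzo, arXiv:2602.03488.

$^{10}$ T. Temesvári, C. De Dominicis, and I.R. Pimentel, Eur. Phys. J. B **25**, 361 (2002).

$^{11}$ I.R. Pimentel, T. Temesvári, and C. De Dominicis, Phys. Rev. B **65**, 224420 (2002). Equation numbers refer to cond-mat/0204615.

$^{12}$ T. Temesvári and C. De Dominicis, Phys. Rev. Lett. **89**, 097204 (2002).

$^{13}$ M. Castellana and C. Barbieri, Phys. Rev. B **91**, 024202 (2015).

$^{14}$ J.L. Cardy, Physica D **15**, 123 (1985).

$^{15}$ T.C. Lubensky and J. Isaacson, Phys. Rev. A **20**, 2130 (1979); A.B. Harris and T.C. Lubensky, Phys. Rev. B **24**, 2656 (1981).

$^{16}$ H.-K. Janssen and O. Stenull, arXiv:0911.1729; Phys. Rev. E **83**, 051126 (2011).

$^{17}$ G. Parisi and N. Sourlas, Phys. Rev. Lett. **46**, 871 (1981).

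$^{18}$ T. Temesvári, arXiv:1612.09211.

$^{19}$ J.A. Gracey, I. Jack, and C. Poole, arXiv:1507.02174, Eq. (2.2).

**TABLE I.** Exponents at the stable fixed points, to first order in $\varepsilon=6-d$ or $\bar\varepsilon=8-d$. Braces give degeneracies. At $S_\pm$ the seven remaining eigenvalues are $-1\,\{4\}$, $-2\,\{2\}$ and $-4$, up to $O(\bar\varepsilon)$.

| | $C$ | $S_+$ | $S_-$ |
|---|---|---|---|
| Coupling eigenvalues | $-\varepsilon$, $-1.034\varepsilon$, $-0.687\varepsilon$, $-0.137\varepsilon$, $-0.047\varepsilon\,\{4\}$ | $-\bar\varepsilon$, $-\frac23\bar\varepsilon$ | $-\bar\varepsilon$, $-\frac{10}3\bar\varepsilon$ |
| $\eta_A$ | $-0.073\varepsilon$ | $-\frac19\bar\varepsilon$ | $-\frac19\bar\varepsilon$ |
| $\eta_R$ | $-0.073\varepsilon$ | $-\frac19\bar\varepsilon$ | $-\frac{25}9\bar\varepsilon$ |
| $\lambda_R$ | $2-0.146\varepsilon$ | $2-\frac19\bar\varepsilon$ | $2-\frac{25}9\bar\varepsilon$ |
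| Other mass eigenvalues | $2-0.240\varepsilon$, $2-0.584\varepsilon$ | $2-\frac59\bar\varepsilon$ | $2-\frac59\bar\varepsilon$ |
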